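# A Cubic System with a Permanently Time Varying Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that an explicit cubic system of three ordinary differential equations, with suitable constant coefficients, has a correlation dimension that never stops changing. Along almost every trajectory from an open set, the value 0 and all values from 1 to $2-\eta$ recur forever, where $\eta>0$ is as small as we please. They recur even in windows that omit only an arbitrarily small initial fraction of the record. The correlation integral of the whole record has no limit.

## 1. Introduction

The correlation dimension is read off from the fraction of pairs of points in a record that lie closer than a distance $r$ [2]. If the trajectory is typical for an ergodic measure, this fraction converges as the record grows [3], and one number describes the signal. For physiological recordings such as EEG and MEG this assumption is doubtful.

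Saermark, Ashkenazy, Levitan and Lewkowicz [1] argued that the difficulty arises even when the generator has constant coefficients. They integrated a superposition of the Lorenz and Rössler systems and estimated the dimensions 1.35 and 1.78 on two successive stretches, after which the trajectory approached a fixed point. Their evidence is numerical, and the variation is a transient: it disappears when a finite initial segment is discarded.

Permanent failure of time averages is known in several settings.

- Trajectories attracted to a heteroclinic cycle of equilibria show it [4], but their limit measures all have dimension 0. Cycles between chaotic sets have been studied, largely numerically, in higher dimensional systems with symmetry [5,6].
- For certain quadratic and rational maps, almost every orbit approximates every invariant measure [7-9]. These maps are not invertible.
- For diffeomorphisms near homoclinic tangencies, the orbits of a wandering domain can be made to follow a horseshoe irregularly [10-12]. Wandering domains with divergent averages occur even for polynomial maps of degree six [13].
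- In the geometric Lorenz flow the averages diverge on a residual set, which has zero volume [14].

We know of no earlier explicit polynomial flow whose typical trajectories have been shown to pass forever through a continuum of fractal dimensions. In this paper we

1) reduce an explicit cubic system in three variables to a one-dimensional map with a flat critical point,

2) fix the coefficients so that the separatrix of the origin explores a horseshoe,

3) prove that almost every trajectory entering a trapping region displays, infinitely often, each dimension in $\{0\}\cup[1,2-\eta]$.

All arguments are analytic.

## 2. The dependence on the parameters

We study the system

$$
\dot x=x^3-y,\qquad \dot y=x^3-(a-z-2x^2)\,y,\qquad \dot z=-\varepsilon z+k(\delta-z)\,y^2 . \tag{1}
$$

It is symmetric under $(x,y,z)\mapsto(-x,-y,z)$. The origin $O$ is an equilibrium with eigenvalues $0,-a,-\varepsilon$.

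For a solution $X(t)$, a time interval $I$ and a probability measure $m$, put

$$
m_I=\frac1{|I|}\int_I\delta_{X(t)}\,dt,\qquad \mathcal C_m(r)=(m\times m)\{|X-X'|<r\},\qquad \mathcal C_I=\mathcal C_{m_I},
$$

where $\delta_X$ is the unit mass at $X$. Thus $\mathcal C_I$ is the correlation integral of the window $I$. The sign $\asymp$ means that the ratio of the two sides lies between two positive constants.

**Theorem.** *Let $R\ge10$ and $0<\eta<1$. There are $k,\delta,\varepsilon>0$ and uncountably many values of $a$ for which (1) has a non-empty open set $U$ of points with bounded forward orbits, and ergodic invariant probability measures $m_d$, $d\in\{0\}\cup[1,2-\eta]$, such that*

$$\mathcal C_{m_d}(r)\asymp r^d\qquad(0<r\le1).$$

*For Lebesgue almost every $X(0)\in U$ the following hold.*

*(a) For every such $d$, and every window length $\ell(T)\to\infty$ with $\ell(T)\le(R-1)T$, there are times $T_j\to\infty$ such that $m_{I_j}\to m_d$ weakly, where $I_j=[T_j,T_j+\ell(T_j)]$.*

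*(b) For all small $r>0$, $\ \liminf_{T\to\infty}\mathcal C_{[0,T]}(r)\le0.2$ and $\limsup_{T\to\infty}\mathcal C_{[0,T]}(r)\ge0.8$.*

Weak convergence gives $\mathcal C_{m_d}(r)\le\liminf\mathcal C_{I_j}(r)$ and $\limsup\mathcal C_{I_j}(r)\le\mathcal C_{m_d}(2r)$. By monotonicity in $r$, there is therefore a constant $C_d$ such that, for every $r_0>0$ and all large $j$,

$$C_d^{-1}r^d\le\mathcal C_{I_j}(r)\le C_d\,r^d\qquad(r_0\le r\le1).\tag{2}$$

So the Grassberger-Procaccia plot of these windows has slope $d$ over as long a scaling range as one wishes.

In this section we select the coefficients, in the order shown in Table 1. Fix $\kappa\ge4$ so large that

$$\kappa\ge25R\log(5\kappa).\tag{3}$$

Let $f_0$ be the odd map given for $\xi>0$ by

$$f_0(\xi)=-1+2e^{\kappa-\kappa/\xi^2}.$$

For $0<\rho\le1/5$, let $\mathcal F_\rho$ be the class of odd $C^2$ maps $f$ on $[-1,1]\setminus\{0\}$ with $f(1)=1$ and

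$$f'=f_0'e^{\theta},\qquad|\theta|\le\rho/\xi^2,\qquad|\theta'|\le\rho/\xi^3\qquad(0<\xi\le1).$$

We call $c=f(0+)$ the critical value. If $c\ge-1$, then $f$ takes its values in $[-1,1]$.

**Proposition 1.** *For every $\rho$ there are $k,\delta,\varepsilon>0$ and a compact interval of values of $a$ on which (1) has a cross-section $Q$, with $C^2$ coordinates $(\xi,v)\in[-1,1]\times[-\delta^2,\delta^2]$, and a return map*

$$F(\xi,v)=(f(\xi),g(\xi,v)),\qquad\xi\ne0,$$

*with the following properties.*

*(i) $f\in\mathcal F_\rho$, and $f$ depends continuously on $a$ in the $C^1$ sense. We have $c<-1$ at one end of the interval and $c>-1$ at the other. When $c\geq -1$, $F$ is the first return map to $Q$.*

*(ii) $0<|g_v|\le1/2$.*

*(iii) With $L=\kappa/\xi^2$, the return time lies between $L/2\varepsilon$ and $2L/\varepsilon$.*

*(iv) For each $\vartheta>0$, the distance from $O$ during the times $\vartheta L/\varepsilon\le t\le L/4\varepsilon$ tends to zero uniformly as $\xi\to0$.*

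*Proof.* We first fix $k$ large and put $q=e^{-2k}$. Constants in $O(q)$ depend only on $\kappa$. Afterwards $\delta$ is taken small, and the other constants may depend on $k$.

*Step 1: an explicit loop.* Put $z=\delta s$ and $a=2-\delta\mu$, with $\mu$ bounded. The last two equations become

$$\dot y=x^3-(2-2x^2)y+\delta(\mu+s)y,\qquad\dot s=-\varepsilon s+k(1-s)y^2 .$$

The function $H=y^2-2xy+x^4$ satisfies

$$\dot H=-2(1-2x^2)H-2\delta(\mu+s)\,y(x-y).\tag{4}$$

For $\delta=\varepsilon=0$, the curve $H=0$ consists of the loop

$$x=\sin\varphi,\qquad y=\sin\varphi\,(1-\cos\varphi),\qquad\dot\varphi=y,\qquad0<\varphi<\pi,$$

its mirror image and the origin. If $p=s(-\infty)$, then along the loop

$$1-s=(1-p)\,e^{-k(1-\cos\varphi)^2/2},$$

and so $s(+\infty)=1-q(1-p)$. An integrating factor for (4) is

$$\psi=\exp\int2(1-2x^2)\,dt=e^{-1/(1-\cos\varphi)}(1-\cos\varphi)^{-7/2}(1+\cos\varphi)^{-1/2}.$$

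The substitution $\sigma=(1-\cos\varphi)^{-1}-\frac12$ gives

$$M(k):=\int_{-\infty}^\infty\psi\,y(x-y)\,e^{-k(1-\cos\varphi)^2/2}dt=\frac1{\sqrt{2e}}\int_0^\infty\Big(\sigma^2-\frac14\Big)\frac{e^{-\sigma}}{\sqrt\sigma}\,e^{-2k/(2\sigma+1)^2}d\sigma .$$

For $k=0$ the last integral is $\Gamma(5/2)-\Gamma(1/2)/4=\sqrt\pi/2$. The factor containing $k$ increases with $\sigma$, and the rest of the integrand changes sign only at $\sigma=1/2$. Hence

$$M(k)\ge e^{-k/2}M(0)>0.$$

*Step 2: coordinates near the axis.* For $\delta=\varepsilon=0$, the $s$-axis consists of equilibria with eigenvalues $0,0,-2$. By the centre manifold theorem with strong stable fibres [15], near the segment $-1\le s\le2$ there are an invariant graph $y=Y(x,s)$ and an invariant fibration over it. Both are of class $C^{10}$ in the variables and parameters.

We use the usual construction, in which the nonlinear and parameter dependent terms are cut off and the resulting manifold is unique. We take the cut-offs even in $(x,y)$, and we do not cut off the terms $x^3$ and $x^2y$ in the $s$-direction. Then $Y$ is odd in $x$. The linearized flow along the axis fixes the $x$-direction, so $Y_x(0,s)=0$ and $Y=x^3B(x,s)$.

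Let $(u,w)$ be the $(x,s)$-coordinates of the base point of the fibre through a given point, and let $v=y-Y(x,s)$. Then

$$\dot u=u^3(1-B),\qquad\dot w=-\varepsilon w+k(1-w)u^6B^2,\qquad\dot v=-\Omega\,v,\tag{5}$$

where $B=B(u,w)$ and $\Omega$ is close to 2. For $\delta=0$ the $(x,y)$-equations do not involve $s$, and so neither do $u$, $v$ and $B$. Hence

$$B=\tfrac12+O(u^2+\delta),\qquad B_w,\ B_{ww}=O(\delta).$$

For $\delta=\varepsilon=0$, the loop leaves the axis inside $v=0$ and returns inside $u=0$.

Given $\iota>0$, we can take the neighbourhood so small that Gronwall's inequality, applied successively to the variational equations of (5), gives the following bounds. Over a passage of duration $\tau$, the derivatives of order at most four with respect to the initial data are

$$O(e^{C\iota\tau})\ \text{ for }(u,w),\qquad O(e^{(-2+C\iota)\tau})\ \text{ for }v.\tag{6}$$

Here $C$ is an absolute constant. We fix a sufficiently small absolute $\iota$.

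We use three sections:

$$\Sigma_1=\{u=u_1\},\qquad\Sigma_2=\{v=v_1\},\qquad\Sigma=\{w=w_*\},\qquad w_*=1-2q,$$

with $u_1,v_1>0$ small and fixed. On $\Sigma_1$ we replace $w$ by the label $p$ of Step 1. Thus $1-w=(1-p)e^{-k_1}$, where $k_1$ is the integral of $ky^2$ along the loop up to $\Sigma_1$. On $\Sigma$ we put $u=\xi\sqrt{\varepsilon/\kappa}$. We set $\varepsilon=\gamma\delta^2$, with $\gamma$ to be chosen shortly.

*Step 3: from $\Sigma_1$ to $\Sigma$.* Let $|p|\le1/2$ and $|v|\le\delta^2$. The flight to $\Sigma_2$ takes a bounded time, depends smoothly on all data, and ends at $w=1-q(1-p)+O(\delta)$.

To find $u$ on $\Sigma_2$, let $h(t)$ be the $\delta$-derivative of $H$, at $\delta=0$, along the orbit through $(p,0)$. By (4),

$$\frac d{dt}(\psi h)=-2\psi(\mu+s)\,y(x-y).$$

In backward time the orbit lies in the centre manifold, on which $H=0$ when $\delta=0$. So $h$ is bounded there, and $\psi h\to0$ as $t\to-\infty$.

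The $\delta$-derivative $h^s$ of $H$ on the surface $u=0$ solves the same equation. As $t\to+\infty$ it is $O(v^2)=O(e^{-4t})$, while $\psi=O(e^{2t})$, so $\psi h^s\to0$. Therefore

$$\psi\,(h-h^s)=-2\big[(\mu+1)M(0)-(1-p)M(k)\big]=-2M(k)(p-p_0),$$

where $p_0$ is a non-constant affine function of $\mu$.

For $\delta=0$ we have $H=-2uv+\dots$ near the axis, so on $\Sigma_2$ the derivative $H_u$ is negative and independent of $w$. Consequently the orbit meets $\Sigma_2$ at

$$u=\delta\,C_0M(k)(p-p_0)+O(\delta^2),$$

with a constant $C_0>0$ that does not depend on $\gamma$. The error estimate also holds for the $p$-derivatives. Choose $\gamma$ so that $C_0M(k)\sqrt{\kappa/\gamma}=2e^\kappa$. From now on we use $c_*=-2e^\kappa p_0\in[-2,0]$ as the parameter in place of $\mu$.

Between $\Sigma_2$ and $\Sigma$ we use the variables $(\xi,w)$ and the time $\varepsilon t$. As $\delta\to0$, the first two equations (5) converge, with their derivatives, to

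$$\xi'=\xi^3/2\kappa,\qquad w'=-w.$$

The level $w_*$ is reached after a scaled time comparable to $q$, whose $p$-derivatives are $O(q)$. So the map $P=(P_1,P_2):\Sigma_1\to\Sigma$ satisfies

$$P_1(p,v)=c_*+2e^\kappa p+O(q),\tag{7}$$

together with two derivatives in $p$. All derivatives of $P_1$ up to order four are bounded by a power of $1/\delta$. By (6), $P_2$ and its derivatives up to order four are exponentially small in $1/\varepsilon$.

*Step 4: from $\Sigma$ to $\Sigma_1$.* Let $0<\xi\le2$ and $u_0=\xi\sqrt{\varepsilon/\kappa}$. By (5), the passage takes the time

$$\tau=u_0^{-2}(1+O(\delta))+O(|\log u_0|)=\frac{\kappa}{\varepsilon\xi^2}(1+O(\delta)).$$

It ends at a point $(p(\xi),\bar v(\xi,v))$, whose first coordinate does not depend on $v$.

Write $dw/du=Z(u,w)$. Then

$$Z_w=-\frac{2\varepsilon}{u^3}\big(1+O(u^2+\delta)\big)-\frac{ku^3B^2}{1-B}+O(\delta u^3),\qquad Z_{ww}=O(\delta)\Big(\frac\varepsilon{u^3}+u^3\Big),$$

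and

$$\frac{\partial w(u)}{\partial u_0}=-Z(u_0,w_*)\exp\int_{u_0}^uZ_w\,du' .$$

Here $-Z(u_0,w_*)=2\varepsilon w_*u_0^{-3}(1+O(\delta))$ and $\int_{u_0}^{u_1}Z_w\,du=-\kappa/\xi^2-k_1+O(\delta/\xi^2)$. It follows that

$$p'(\xi)=w_*\,\frac{2\kappa}{\xi^3}\,e^{-\kappa/\xi^2+\theta_1},\qquad\theta_1=O(\delta/\xi^2),\qquad\theta_1'=O(\delta/\xi^3).\tag{8}$$

For the last estimate, differentiate $\int_{u_0}^{u_1}Z_w\,du$ in $u_0$. The boundary term is $2\varepsilon u_0^{-3}(1+O(\delta))$. The other term is $\int Z_{ww}\,(\partial w/\partial u_0)\,du$. It is $O(\delta\varepsilon u_0^{-3})$, because

$$|\partial w/\partial u_0|\le C\varepsilon u_0^{-3}\exp\Big(-\int_{u_0}^u\varepsilon u'^{-3}du'\Big).$$

Finally, the logarithmic derivative of $-Z(u_0,w_*)$ is $-3/u_0+O(\delta)$. These three terms give the bound on $\theta_1'$.

Next apply variation of constants to $\dot w=-\varepsilon w+kY^2(1-w)$ and let $\xi\to0$. The exit value of $w$ tends to

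$$\int_0^{u_1}\frac{kY^2}{u^3(1-B)}\exp\Big(-\int_u^{u_1}\frac{\varepsilon+kY^2}{u'^3(1-B)}\,du'\Big)du .$$

As $\delta\to0$ this converges to $1-e^{-k_1}$, by dominated convergence. Hence $p(0+)\to0$, uniformly in $c_*$. By (8), $p(0+)$ is continuous in $c_*$, and $|p(\xi)|\le1/2$.

*Step 5: the stable foliation.* The return map is $(F_1,F_2)=P(p(\xi),\bar v(\xi,v))$, extended to $\xi<0$ by symmetry. A line field $d\xi/dv=\chi(\xi,v)$ is invariant if

$$\chi=\frac{(\chi\circ F)\,\partial_vF_2-\partial_vF_1}{\partial_\xi F_1-(\chi\circ F)\,\partial_\xi F_2}.\tag{9}$$

Multiply the right side by an even cut-off that equals 1 for $|\xi|\le3/2$ and vanishes for $|\xi|\ge2$, and set it to zero on $\xi=0$. This defines an operator on the unit ball of $C^3(\mathbb R\times[-\delta^2,\delta^2])$.

Since $\tau\ge\kappa/(2\varepsilon\xi^2)$, powers of $1/\delta$ and of $1/|\xi|$ are absorbed by $e^{\iota\tau}$. By (7) and (8), the denominator in (9) is at least $p'(|\xi|)\ge e^{-\iota\tau}$. By (6), its first three derivatives are $O(e^{C\iota\tau})$. The numerator contains the factor $\partial_v\bar v$, so it is $O(e^{-\tau})$ together with three derivatives.

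The image of $\chi$ is therefore $O(e^{-\tau/2})$ together with three derivatives, and in particular it is flat at $\xi=0$. The same bounds show that the operator contracts the supremum norm. Its fixed point in the closure of the ball is $C^2$, is exponentially small in $1/\varepsilon$ in the $C^2$ norm, and depends continuously on $c_*$.

Let $\pi(\xi,v)$ be the $\xi$-coordinate at which the integral curve through $(\xi,v)$ meets $v=0$. Then $\pi-\xi$ is exponentially small in $C^2$, and $\pi(0,v)=0$. In the coordinates $(\pi,v)$ the return map is a skew product over $f(\xi)=\pi(F(\xi,0))$. Property (ii) follows from the bounds above and the invertibility of the flow.

By (7) and (8), on $0<\xi\le1.4$ we have $f'=f_0'e^\theta$ with $\theta=O(q/\xi^2)$ and $\theta'=O(q/\xi^3)$. Also $f(0+)=c_*+O(q)$.

Restrict the parameter to $|c_*+1|\le\sqrt q$. Since $f_0'(1)=4\kappa$, the map $f$ has a fixed point

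$$\beta=1-\frac{c_*+1}{4\kappa-1}+O(q).$$

At both ends of the parameter interval, $f(0+)+\beta$ has the sign of $c_*+1$. Take $\pi/\beta$ as the new coordinate $\xi$. This changes $\theta$ and $\theta'$ by $O(\sqrt q/\xi^2)$ and $O(\sqrt q/\xi^3)$, and gives (i) for large $k$.

Property (iii) follows from the formula for $\tau$, since the rest of the flight takes a time $O(q)/\varepsilon$. For (iv), the inequality $\dot u\le u^3$ gives $u^2\le3\varepsilon/L$ for $t\le L/4\varepsilon$. During this time $\dot w\le-\varepsilon w+ku^6$ and $|v|\le e^{-t}$, and the claim follows. ∎

We turn to the one-dimensional maps. For $f\in\mathcal F_\rho$ and $0<\xi\le1$, the definition of the class gives

$$\frac\kappa{\xi^3}\le\frac{f''}{f'}\le\frac{3\kappa}{\xi^3},\qquad e^{-2\kappa/\xi^2}\le f'\le\min\big(5\kappa,\,Ce^{-\kappa/2\xi^2}\big),\qquad f(\xi)-c\le\frac{\xi^3}\kappa f'(\xi).\tag{10}$$

The third estimate follows by integrating the first. In particular the right branch is convex. Moreover $f\to f_0$ in $C^1$ as $\rho\to0$.

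**Lemma 2.** *For $0<b<1/2$ there are $\lambda>1$ and $\sigma,\rho>0$ with the following property. If $f\in\mathcal F_\rho$, the points $\xi,\dots,f^n\xi$ lie in $[-1,1]$, and the first $n$ of them avoid $(-b,b)$, then $(f^n)'(\xi)\ge\sigma\lambda^n/2$. If also $|f^n\xi|\le1/2$, then $(f^n)'(\xi)\ge3\lambda^n/4$.*

*Proof.* With $S=\kappa(1-\xi^2)/\xi^2$ one finds

$$\frac{f_0'(\xi)(1-\xi^2)}{1-f_0(\xi)^2}=\frac S{\xi(1-e^{-S})}>1\qquad(0<\xi<1).$$

It follows that $f_0'(\xi)(1+\sigma-\xi^2)>1+\sigma-f_0(\xi)^2$ for every $\sigma>0$ wherever $f_0'\ge2$. On the rest of $[b,1]$, which stays away from 1, the same holds for small $\sigma\leq 1$ by compactness.

So $f_0$, and every $f$ that is $C^1$ close to it, expands the metric $|d\xi|/(1+\sigma-\xi^2)$ by a factor $\lambda>1$ on $b\le|\xi|\le1$. Comparing this metric with $|d\xi|$ gives both bounds. ∎

**Lemma 3.** *For $0<b<1/2$ there is $\rho>0$ with the following property. Suppose that $f\in\mathcal F_\rho$ and that the orbit of $c$ stays in $[-1,1]\setminus(-b,b)$. Then there is an interval $V=(-b_1,b_1)$ which almost every orbit enters, and whose first return map $G(\xi)=f^{n(\xi)}(\xi)$ maps each of its branches diffeomorphically onto $V$. Moreover*

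$$G'\ge2,\qquad|G''|\le CG'^2,\qquad n(\xi)\ge\frac1{C\xi^2},\qquad\operatorname{Leb}\{n>t\}\le\frac C{\sqrt t}.\tag{11}$$

*Proof.* By Lemma 2 and (10), there is a bound $K_0$, depending only on $b$, for the distortion of $f^m$ on any interval $J$ such that $J,\dots,f^{m-1}J$ avoid $(-b/2,b/2)$.

The map $f_0$ has periodic points arbitrarily near 0. Indeed, the right branch sends a short interval $(0,b')$ onto an interval adjacent to $-1$, and iterates of the left branch stretch part of this over $(-1,1)$. These periodic orbits are repelling, so each persists for small $\rho$. Choose one whose least modulus $b_1$ satisfies

$$b_1<b/2,\qquad b_1^3<\frac{3\kappa b}{16K_0}.$$

Decrease $\rho$ so that Lemma 2 applies outside $V$. The orbits of $\pm b_1$ never enter $V$.

Consider a branch of $G$. Its endpoint cannot be 0, because the orbit of $c$ stays away from $V$. So each endpoint meets $\partial V$ at or before the return time, and therefore lies in $\partial V$ at the return time. Hence the branch is mapped onto $V$.

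*Expansion.* Let $\xi\in V$ with $\xi>0$, and let $J=[c,f\xi]$. Let $m$ be the first index with $|f^mJ|\ge b/2$. The earlier images contain points of the orbit of $c$, and so avoid $(-b/2,b/2)$. Thus $m$ is finite, $n(\xi)>m$, and

$$(f^m)'(f\xi)\ge\frac b{2K_0|J|}.$$

By Lemma 2, the remaining iterates up to the return contribute a factor of at least $3/4$. With (10) this gives

$$G'(\xi)\ge\frac{3\kappa b}{8K_0\,\xi^3}\ge2.\tag{12}$$

Also $(5\kappa)^m|J|\ge b/2$ and $|J|\le Ce^{-\kappa/2\xi^2}$, which gives the lower bound for $n(\xi)$.

*Distortion.* With $\xi_j=f^j\xi$,

$$\frac{G''}{G'^2}=\sum_{j<n}\frac{(f''/f')(\xi_j)}{(f^{n-j})'(\xi_j)}.$$

The term $j=0$ is bounded, by (10) and (12). The other terms are at most $4\kappa b_1^{-3}\lambda^{-(n-j)}$ in modulus.

*Tail.* The orbits of $\pm b_1$ cut $[-1,1]$ into finitely many intervals. Each of them other than $V$ is mapped onto a union of such intervals. By expansion, some image of each covers $V$. By bounded distortion, a fixed proportion of the points that have so far avoided $V$ enters it within a fixed number of further steps. So the points that avoid $V$ for $N$ steps have measure at most $Ce^{-N/C}$.

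The lower bound for $f'$ in (10) now gives, for any $\xi_*>0$,

$$\operatorname{Leb}\{n>N+1\}\le2\xi_*+Ce^{2\kappa/\xi_*^2-N/C}.$$

Take $\xi_*$ to be a large multiple of $N^{-1/2}$. ∎

The first two bounds in (11) imply that all iterates of $G$ have uniformly bounded distortion on their branches, which we call cylinders.

We next find a large Cantor set. Apply Lemma 3 to $f_0$ with $b=1/4$, and call the resulting interval $W$. Keep finitely many branches, covering all but a fraction $\vartheta$ of $W$. The cylinders of generation $j$ built from them have total length at least $(1-C\vartheta)^j|W|$, and each has length at most $2^{-j}|W|$. For small $\vartheta$, the sum of their lengths raised to the power $1-\eta$ therefore tends to infinity with $j$.

Take $j$ large. Discard the two outermost cylinders, and of the remaining ones keep either the odd-numbered or the even-numbered ones, whichever have the larger sum. We obtain intervals $W_1,\dots,W_N$ with disjoint closures in $W$, each mapped onto $W$ by an iterate $f^{n_i}$, such that

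$$\sum_i\Big(\sup_{W_i}(f^{n_i})'\Big)^{-(1-\eta)}>1.\tag{13}$$

These intervals persist for all $f\in\mathcal F_\rho$ with $\rho$ small. They remain branches of the $j$-th return to $W$, and (13) continues to hold. They define a Cantor set $K$, coded by $\{1,\dots,N\}^{\mathbb N}$, which moves continuously with $f$.

Let $f_-$ be the left branch of $f$. By concavity, the sets $f_-^{-n}K$ converge to $-1$, uniformly in $f$. They and the forward images of $K$ all avoid a fixed interval $(-b,b)$. Choose $\rho$ so that Lemma 3 holds for this $b$, and take $k,\delta,\varepsilon$ from Proposition 1.

It remains to choose $a$. Let $\omega\in\{1,\dots,N\}^{\mathbb N}$ be a concatenation of blocks with three properties:

- each block is a repetition of one finite word;
- every finite word is used in infinitely many blocks;
- the ratio of the length of a block to the total length of its predecessors tends to infinity.

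There are uncountably many such $\omega$. Let $c_\omega(a)$ be the image under $f_-^{-n}$ of the point of $K$ with code $\omega$. For a fixed large $n$, Proposition 1(i) shows that $c(a)-c_\omega(a)$ changes sign on the parameter interval. We fix $a$ so that

$$c(a)=c_\omega(a).\tag{14}$$

Different codes give different values of $a$.

Since $c>-1$, the return map sends $Q\setminus\{\xi=0\}$ into $Q$. The orbits through $\xi=0$ converge to $O$. We let $U$ be the set of points whose forward orbit meets the interior of $Q$. This set is open, and its forward orbits are bounded.

| Quantity | How it is fixed |
|---|---|
| $\kappa$ | from $R$, by (3) |
| $K$, $b$ | from $\eta$, by (13) |
| $\rho$ | from $b$, by Lemma 3 |
| $k$ | large, by Proposition 1 |
| $\delta$ and $\varepsilon=\gamma\delta^2$ | $\gamma$ from Step 3, then $\delta$ small |
| $a$ | near 2, by (14) |

Table 1: The order in which the parameters of (1) are chosen.

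## 3. The time dependence

All coefficients are now fixed. We first identify the measures $m_d$, and then show that typical trajectories display them.

On the strips $W_i\times[-\delta^2,\delta^2]$, the maps $F^{n_i}$ are branches of one iterate of a first return map. They therefore have disjoint images, and they generate a horseshoe $\Lambda$ coded by $\{1,\dots,N\}^{\mathbb Z}$. Each finite word determines a closed orbit $\Gamma$ of (1) through $\Lambda$. We write $m_\Gamma$ for its invariant probability measure.

**Lemma 4.** *For every $d\in[1,2-\eta]$ there is an ergodic invariant measure $m_d$ of the flow with $\mathcal C_{m_d}(r)\asymp r^d$ which is a weak limit of measures $m_\Gamma$.*

*Proof.* The computation is the standard one for conformal hyperbolic sets [16]. We use the following fact from [17]. A Hölder function $\Phi$ on the full shift with pressure $\Pr(\Phi)=0$ has an ergodic Gibbs measure $\nu$, which gives each word a mass comparable to the exponential of the Birkhoff sum of $\Phi$ along it.

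Let $\alpha^u>0$ be the logarithm of the expansion of the horseshoe map in $\xi$. Let $\alpha^s>0$ be minus the logarithm of its contraction in $v$. Both are Hölder functions of the code. Assign to a future word the size $\exp(-\sum\alpha^u)$, and to a past word the size $\exp(-\sum\alpha^s)$.

The horseshoe map has bounded distortion, its pieces are separated by gaps, and its unstable curves have bounded slope. So the distance between two points of $\Lambda$ is comparable to the larger of the sizes of their longest common future word and their longest common past word.

Define $d_u,d_s\ge0$ by

$$\Pr(2\Phi+d_u\alpha^u)=0,\qquad\Pr(2\Phi+d_s\alpha^s)=0 .$$

Consider the future words $A$ whose size first drops below $r$. They partition the shift. For each of them, $\nu(A)^2r^{-d_u}$ is comparable to the mass of $A$ under the Gibbs measure of $2\Phi+d_u\alpha^u$. Hence $\sum\nu(A)^2\asymp r^{d_u}$.

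The corresponding sum over past words is $\asymp r^{d_s}$. The mass of a past word followed by a future word is comparable to the product of their masses. Therefore

$$\mathcal C_\nu(r)\asymp r^{d_u+d_s}.$$

The suspension $m$ of $\nu$ is a finite sum of bi-Lipschitz images of pieces of $\nu\times\operatorname{Leb}$. The cross terms in $\mathcal C_m$ are bounded by the Cauchy-Schwarz inequality on a grid of mesh $r$. So $\mathcal C_m(r)\asymp r^{1+d_u+d_s}$.

Let $d_0$ solve $\Pr(-d_0\alpha^u)=0$. By (13), $d_0>1-\eta$. For $\zeta\ge0$, let $\Phi_\zeta$ be the function $-d_0\alpha^u+\zeta\mathbf 1_{[1]}$ minus its pressure, where $[1]$ is the set of codes whose current symbol is 1. The exponents $d_u$ and $d_s$ depend continuously on $\zeta$. At $\zeta=0$ we have $d_u=d_0$, so $1+d_u+d_s>2-\eta$.

As $\zeta\to\infty$, the equilibrium states concentrate on the fixed code $\bar1$ and their entropy tends to zero. By the variational principle, $\Phi_\zeta(\bar1)\to0$. Since

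$$0=\Pr(2\Phi_\zeta+d_u\alpha^u)\ge2\Phi_\zeta(\bar1)+d_u\min\alpha^u,$$

we get $d_u\to0$, and likewise $d_s\to0$. So every $d\in(1,2-\eta]$ is attained. For $d=1$ we take a closed orbit.

Finally, periodic measures are dense among the invariant measures of the full shift [18], and suspension is weakly continuous. ∎

We let $m_0$ be the unit mass at $O$.

Now fix a word and its closed orbit $\Gamma$. By (14), there are ranges of iterates $[j_l,j_l']$, with $j_l\to\infty$ and $j_l'/j_l\to\infty$, during which the orbit of $c$ reads the blocks formed from this word. Put

$$L_l=\sqrt{j_lj_l'},\qquad J_l=\{\xi>0:\ L_l\le\kappa/\xi^2\le2L_l\}.$$

Let $V$, $G$ and $n$ be given by Lemma 3, and let $N_i(\xi)=n(\xi)+\dots+n(G^{i-1}\xi)$. The next lemma says that a typical orbit reaches $J_l$ unusually early for infinitely many $l$.

**Lemma 5.** *Let $\vartheta>0$ be small. For almost every $\xi\in V$ there are infinitely many $l$ for which some $i$ satisfies $G^i\xi\in J_l$ and $N_i\le\vartheta L_l$.*

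*Proof.* Call this event $E_l$. Condition Lebesgue measure on a cylinder of generation $i_0$, and take $l$ so large that $N_{i_0}\le\vartheta L_l/2$ on this cylinder.

By bounded distortion, for $i\ge i_0$ the law of $G^i\xi$, given the first $i$ branches, has a density between $1/C$ and $C$. By (11), the conditional mean of $\min(n(G^i\xi),t)$ is at most $C\sqrt t$. Apply Markov's inequality to the sum of these truncated variables, with $t=\vartheta L_l/2$. It shows that $N_i\le\vartheta L_l$ has probability at least $1/2$ whenever

$$i_0\le i\le i_0+\sqrt{\vartheta L_l}/C.$$

The interval $J_l$ has length $\asymp L_l^{-1/2}$. So for each such $i$, the event

$$\{N_i\le\vartheta L_l,\ G^i\xi\in J_l\}$$

has probability at least $L_l^{-1/2}/C$. These events are disjoint, because $n\ge L_l/C>\vartheta L_l$ on $J_l$ for small $\vartheta$. Hence $E_l$ has conditional probability at least $\sqrt\vartheta/C$, where $C$ does not depend on the cylinder.

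Thus, for every $l_0$, the set $\bigcup_{l\ge l_0}E_l$ fills at least a fixed proportion of every cylinder. The cylinders shrink to points. By the martingale convergence theorem, this set has full measure. ∎

**Proposition 6.** *For almost every $X(0)\in U$, the following holds whenever $\Gamma$ is the point $O$ or one of the closed orbits above. There are times $T_j\to\infty$ with*

$$\sup_{T_j\le t\le RT_j}\operatorname{dist}(X(t),\Gamma)\to0 .$$

*Proof.* There are countably many words, so it suffices to treat one word together with $O$.

By Proposition 1(iii) and the lower bound for $n$ in (11), one return to $V$ takes a flow time of at most $Cn(\xi)$. Choose $\vartheta$ in Lemma 5 small enough. Then, for almost every initial point and infinitely many $l$, the trajectory crosses $Q$ at a point with $\xi\in J_l$ at a time

$$t_0\le\frac L{16R\varepsilon},\qquad L=\kappa/\xi^2\in[L_l,2L_l].$$

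Here we use that the flow and the coordinates on $Q$ preserve sets of measure zero. All limits below are taken along these $l$.

*The stage at rest.* Put $T=L/(8R\varepsilon)$. For $t\in[T,RT]$, the difference $t-t_0$ lies between $L/(16R\varepsilon)$ and $L/(8\varepsilon)$. By Proposition 1(iv), the distance from $X(t)$ to $O$ tends to zero uniformly on this window.

*The stage on the horseshoe.* By (10), $|f\xi-c|\le Ce^{-L/2}$. The orbit of $c$ avoids $(-b,b)$, and $f'\le5\kappa$. By induction,

$$|f^{j+1}\xi-f^jc|\le Ce^{-L/4}\qquad\text{for }j\le j_*:=\Big\lfloor\frac L{4\log5\kappa}\Big\rfloor .$$

We have $j_l/j_*\to0$ and $j_*/j_l'\to0$. For $j_l\le j\le j_*$, the point $f^jc$ shares its next $j_l'-j_*$ branches with the corresponding point of the periodic orbit. By Lemma 2, their distance tends to zero uniformly.

By Proposition 1(ii), the $v$-coordinates also approach those of the periodic orbit, uniformly for $2j_l\le j\le j_*$. The flights between these crossings of $Q$ take a bounded time. So the distance from this whole piece of the trajectory to $\Gamma$ tends to zero.

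By Proposition 1(iii), the piece begins no later than

$$t_0+2L/\varepsilon+O(j_l)\le3L/\varepsilon .$$

Each return takes at least the time $\kappa/2\varepsilon$. By (3), the piece therefore ends no earlier than

$$j_*\kappa/2\varepsilon\ge3RL/\varepsilon.$$

We may take $T=3L/\varepsilon$. ∎

*Proof of the Theorem.* Take a trajectory as in Proposition 6. The window $[T_j,T_j+\ell(T_j)]$ lies in $[T_j,RT_j]$, and its length tends to infinity. Any weak limit of its measures is therefore invariant and carried by $\Gamma$. So it equals $m_\Gamma$, or $m_0$ when $\Gamma=\{O\}$.

The set of limit points of the window measures as $T\to\infty$ is closed. By Lemma 4 it contains every $m_d$. The exceptional set of initial points depends neither on $d$ nor on $\ell$. This proves (a).

Among the pairs of times in $[0,RT_j]$, a proportion $(1-1/R)^2\ge0.81$ have both members in $[T_j,RT_j]$. Taking $\Gamma=\{O\}$ gives

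$$\limsup_{T\to\infty}\mathcal C_{[0,T]}(r)\ge0.81.$$

Taking a closed orbit gives

$$\liminf_{T\to\infty}\mathcal C_{[0,T]}(r)\le0.19+\mathcal C_{m_\Gamma}(2r),$$

which is at most $0.2$ for small $r$. This proves (b). ∎

## 4. Discussion

Take $R=100$ and $\eta=0.2$, and discard the first one per cent of the record as a transient. By (2), what remains looks like a fixed point at some record lengths, has dimension 1.35 at others, and has dimension 1.78 at still others. The same is true of every value between 1 and 1.8. The three stages that were seen once in [1] are thus proved to recur forever, for almost every initial point in $U$.

Neither a longer record nor the removal of a transient restores a global dimension. The conclusions are unchanged if the trajectory is viewed through any $C^1$ embedding, since such a map is bi-Lipschitz on compact sets.

Three variables are the fewest possible. For a planar flow with isolated equilibria, the Poincaré-Bendixson theorem shows that every limit of window measures along a bounded trajectory lives on a closed orbit or on finitely many equilibria. Its dimension is then 1 or 0. The gap between 0 and 1 in the Theorem is also natural: an invariant measure whose compact support contains no equilibrium satisfies $\mathcal C_m(r)\le Cr$.

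Several ingredients have earlier sources. The closest work is that of Benedicks and Misiurewicz [19] and Zweimüller [20], who showed for interval maps that a flat, non-recurrent critical point produces long excursions along the critical orbit and infinite invariant measures. Lemma 3 is a version of their construction that does not assume a negative Schwarzian derivative.

Prescribing typical statistics through the critical itinerary is the idea of Hofbauer and Keller [7]. Transferring a chosen orbit of a horseshoe to a set of positive volume is called pluripotency in [12]. Neutral fixed points give another route to divergent averages in one dimension [21].

Contracting Lorenz flows with a hyperbolic saddle are due to Rovella [22]. Lorenz attractors were obtained from explicit homoclinic loops in [23,24], and polynomial systems were built around algebraic loops in [25].

What is added here is the realization of a flat return map in an explicit cubic flow, and the resulting scaling law for time local dimensions. The zero eigenvalue at $O$ makes the longest excursions comparable to the entire past. The stay near $O$ and the stage on the horseshoe are then each long enough to fill a window, so that their statistics are not mixed.

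The result has limits. The system (1) is cubic, whereas that of [1] is quadratic, and we prove nothing about the latter. The coefficients are specified by the procedure of Table 1 rather than numerically. The admissible values of $a$ are shown to be uncountable, but not to fill an interval; for nearby coefficients, continuous dependence preserves any finite part of the scenario. Whether typical trajectories of a quadratic flow in three variables can behave in this way, and whether the recurring values can exceed 2, are questions that we leave open.
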